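# Global solutions of Podio-Guidugli's phase segregation system without viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence for Podio-Guidugli's original phase segregation system in up to three dimensions. The potential may be any analytic semiconvex singular potential, including the logarithmic double well, and the data may be large. Our solutions move through stable states, jump along monotone heteroclinic orbits, and converge to a single steady state. Jumps are unavoidable: for every double well in three dimensions, some smooth stable data admit no global classical solution. We also let both viscosities in the regularized system tend to zero. With a vanishing random microforce, which may be smaller than every power of the viscosity, the viscous solutions approach the set of stable solutions. In several cases no such force is needed.

## 1. Introduction

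### Known results

Podio-Guidugli [1] proposed the following system for a chemical potential $\mu\ge0$ and an order parameter $0<\rho<1$, with homogeneous Neumann conditions:
$$2\rho\mu_t+\mu\rho_t-\Delta\mu=0,\qquad -\Delta\rho+f'(\rho)=\mu. \tag{P}$$
Colli, Gilardi, Podio-Guidugli and Sprekels found (P) "too difficult". They studied instead
$$(\varepsilon+2\rho)\mu_t+\mu\rho_t-\Delta\mu=0,\qquad \delta\rho_t-\Delta\rho+f'(\rho)=\mu+\gamma, \tag{V}$$
with external microforce $\gamma=0$.

- In [2] they proved well-posedness for $\varepsilon,\delta>0$.
- In [3] they let $\varepsilon\to0$ with $\delta>0$ fixed, and showed that $\omega$-limit points are steady states. They called the removal of both parameters "the challenging final aim" of their project.
- Later work treats more general couplings, nonlocal energies and dynamic boundary conditions, always with $\delta>0$; see the account in [4]. That paper calls the limit $\delta\to0$ "extremely difficult" and recalls that (P) can have infinitely many solutions.

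I know of no earlier general existence theorem for (P), or convergence theorem as $\delta\to0$.

### Setting

Let $\Omega\subset\mathbb R^d$, $d\le3$, be smooth, bounded and connected. Put $H=L^2(\Omega)$, with norm $\|\cdot\|$, and
$$V=H^1(\Omega),\qquad W=\{v\in H^2(\Omega):\partial_\nu v=0\},\qquad X=W^{1,4}(\Omega).$$
Then $W\Subset X\subset C(\bar\Omega)$, and elements of $X$ are bounded multipliers of $V$ and $V^*$. Let $\mathcal O=\{u\in X:0<u<1\text{ on }\bar\Omega\}$. We assume throughout:

- $f$ is real analytic on $(0,1)$, $f''\ge-K$, $f'(0+)=-\infty$ and $f'(1-)=+\infty$;
- $0\le\mu_0\in L^\infty(\Omega)$ and $\rho_0\in W\cap\mathcal O$.

The main example is $f(r)=r\log r+(1-r)\log(1-r)+cr(1-r)$, for any $c$.

The quantity that stays continuous in time is $w=\sqrt\rho\,\mu$. The first equation of (P) reads $2w_t=\rho^{-1/2}\Delta\mu$. Put $w_0=\sqrt{\rho_0}\mu_0$.

A **weak solution** is a pair $(\mu,\rho)$ such that, on each bounded time interval:

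- $\mu\in L^2(V)$ is bounded and nonnegative;
- $\rho\in L^\infty(W)$ stays away from $0$ and $1$;
- $w\in H^1(V^*)$, $w(0)=w_0$, and for a.e. $t$
$$2\langle w_t,v\rangle+\int_\Omega\nabla\mu\cdot\nabla(v/\sqrt\rho)=0\quad(v\in V),\qquad-\Delta\rho+f'(\rho)=\mu. \tag{1}$$

For fixed $0\le w\in L^\infty(\Omega)$, define an energy, its gradient and its Hessian:
$$\mathcal E(w,u)=\int_\Omega\Big(\tfrac12|\nabla u|^2+f(u)-2w\sqrt u\Big),$$
$$A_w(u)=-\Delta u+f'(u)-wu^{-1/2},\qquad L_{w,u}=-\Delta+f''(u)+\tfrac12wu^{-3/2}.$$
Let $\lambda(w,u)$ be the lowest Neumann eigenvalue of $L_{w,u}$. The sets of *equilibria* and *stable equilibria* are
$$\mathrm{Eq}(w)=\{u\in W\cap\mathcal O:A_w(u)=0\},\qquad \mathrm{St}(w)=\{u\in\mathrm{Eq}(w):\lambda(w,u)\ge0\}.$$
The data are *well prepared* if $\rho_0\in\mathrm{Eq}(w_0)$ and $\lambda(w_0,\rho_0)>0$.

An *orbit* is a solution of $U_s+A_w(U)=0$ with values in a compact subset of $\mathcal O$. We write $u\rightsquigarrow u'$ if a finite nonempty chain of heteroclinic orbits leads from $u$ to $u'$, each orbit being strictly monotone in $s$ and joining stable equilibria. This implies $\mathcal E(w,u')<\mathcal E(w,u)$.

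A **stable solution** is a weak solution on $[0,\infty)$ with the following properties, where $e(t)=\mathcal E(w(t),\rho(t))$.

- **(S1)** $\rho:[0,\infty)\to X$ is right-continuous with left limits, and $\rho(t)\in\mathrm{St}(w(t))$ for all $t$.
- **(S2)** At each discontinuity $t>0$, $\rho(t-)\rightsquigarrow\rho(t)$ for the frozen value $w(t)$.
- **(S3)** Energy is lost only in jumps: $e(0)-e(t)=\sum_{0<\tau\le t}\big(e(\tau-)-e(\tau)\big)$.
- **(S4)** $e(0)\le\mathcal E(w_0,\rho_0)$. For well-prepared data, $(\mu,\rho)(0)=(\mu_0,\rho_0)$.

### New results

**Theorem 1 (existence and convergence).** There is a stable solution with $\mu$ bounded and $\rho$ separated from $0$ and $1$, uniformly in time. As $t\to\infty$, it converges in $H\times W$ to a single steady state $(\mu_\infty,\rho_\infty)$, with $\mu_\infty$ constant.

In the next two theorems $\varepsilon_n\ge0$ and $\delta_n>0$ tend to zero, with no relation between them.

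**Theorem 2 (vanishing viscosity).** Let $\eta_n>0$ satisfy
$$\eta_n^2/\delta_n\to0,\qquad\delta_n\log\eta_n\to0,$$
for example $\eta_n=\exp(-\delta_n^{-1/2})$. Let $\xi_0,\xi_1,\dots$ be independent fair signs. Let $(\mu_n,\rho_n)$ solve (V) with data $(\mu_0,\rho_0)$ and the spatially constant force $\gamma_n(t)=\eta_n\xi_{\lfloor t/\delta_n\rfloor}$. Then for every $T$, the distance in $L^2(0,T;H\times V)$ from $(\mu_n,\rho_n)$ to the set of stable solutions tends to zero in probability.

**Theorem 3 (uniqueness and the unforced limit).** Let $(\mu_n,\rho_n)$ solve (V) with data $(\mu_0,\rho_0)$ and $\gamma=0$.

(a) For well-prepared data, all stable solutions coincide before the first time $T^*\in(0,\infty]$ at which $\lambda(w(t),\rho(t-))=0$. For $T<T^*$, $\rho_n\to\rho$ in $C([0,T];X)$ and $\mu_n\to\mu$ in $L^2(0,T;H)$.

(b) Suppose $d=1$, or $f''>-\nu_1$, where $\nu_1$ is the first positive Neumann eigenvalue of $\Omega$. Then a subsequence converges in $L^2_{\rm loc}([0,\infty);H\times V)$ to a weak solution.

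(c) If $f''>0$, the weak solution is unique and the whole sequence converges.

**Theorem 4 (jumps occur).** Let $d=3$, and suppose $f'(r_1)>0>f'(r_2)$ for some $r_1<r_2$. There are smooth well-prepared data, with $\mu_0>0$, for which (P) has no global classical solution and every stable solution jumps.

Theorem 2 is false for $\gamma=0$, because an unstable steady state solves every unforced viscous problem. I do not know whether every unforced limit is a weak solution when $d\ge2$. Theorem 1 concerns (P) itself, with no force.

Some nondegeneracy of $f$ is natural. If $\sqrt r f'(r)=c>0$ on an interval, then any spatially constant $\rho(t)$ with values in that interval solves (P), with $\mu=c/\sqrt\rho$.

### Method and credit

The difficulty is that $w$ is compact in time but does not determine $\rho$. The order parameter could drift rapidly along a continuum of equilibria at no cost. The theory of singularly perturbed gradient flows [5, 6] obtains compactness from hypotheses on the critical set of a *prescribed* time-dependent energy. Here the energy depends on the unknown $w$, so such hypotheses cannot be imposed. We use instead that stable equilibria are isolated for every $w$, and we show that a tiny kick expels the solution from all other equilibria.

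Several ingredients have precedents.

- The variable $\rho\mu^2$ is used in [7].
- Limits of graphs and purely atomic dissipation follow [6].
- Analyticity was used by Schätzle [8] for the quasistationary phase-field system. It is known to exclude ordered arcs of equilibria in monotone dynamics; see [9]. Lemmas 7 and 8 are versions of such classical facts.
- That noise suppresses delayed loss of stability is known for ODEs [10].

## 2. Estimates uniform in both viscosities

Let $\varepsilon\in[0,1]$, $\delta\in(0,1]$, and let $\gamma(t)$ be measurable with $|\gamma|\le\sqrt\delta$. Put $b=(\rho+\varepsilon/2)^{-1/2}$ and $w=\mu/b$. Then (V) becomes
$$2\langle w_t,v\rangle+\int_\Omega\nabla(bw)\cdot\nabla(bv)=0\quad(v\in V), \tag{2}$$
$$\delta\rho_t-\Delta\rho+f'(\rho)=bw+\gamma. \tag{3}$$

**Lemma 5.** Let $\rho_1,\rho_2\in L^\infty(0,T;X)$ be bounded below by a positive constant. For each initial value in $H$, equation (2) with $\rho=\rho_i$ has a unique solution $w_i\in L^2(V)\cap H^1(V^*)$. It preserves nonnegativity, and
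$$\tfrac{d}{dt}\|w_1-w_2\|^2\le C\|w_1-w_2\|^2+C\|w_2\|_V^2\|\rho_1-\rho_2\|_X^2. \tag{4}$$

*Proof.* Both $b_i$ and $1/b_i$ are multipliers of $V$. Hence the forms $a_i(w,v)=\int\nabla(b_iw)\cdot\nabla(b_iv)$ are bounded and satisfy
$$a_i(v,v)+\|v\|^2\ge c\|v\|_V^2,\qquad |(a_1-a_2)(w,v)|\le C\|\rho_1-\rho_2\|_X\|w\|_V\|v\|_V.$$
Also $a_i(v^+,v^-)=0$. Apply Lions' theorem, then test with $w_i^-$ and with $w_1-w_2$. ∎

Let $B=1-\Delta$ with Neumann conditions. We use the standard smoothing estimates $\|e^{-sB}\|_{Y\to Z}\le Cs^{-\alpha}e^{-s/2}$ in four cases:

| $Y\to Z$ | $H\to X$ | $H\to H^{15/8}$ | $L^{10/3}\to W^{1,\infty}$ | $W\to W^{1,\infty}$ |
|---|---|---|---|---|
| $\alpha$ | $7/8$ | $15/16$ | $19/20$ | $1/4$ |

**Proposition 6.** Problem (2)–(3) has a unique global solution with $w\in L^2(V)\cap H^1(V^*)$ and $\rho\in C(\mathcal O)\cap H^1(H)\cap L^2(W)$ on bounded intervals. There are a constant $C$ and a compact set $\mathcal K\subset\mathcal O$, independent of $\varepsilon,\delta,\gamma,t$, such that
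$$0\le w\le C,\qquad\rho(t)\in\mathcal K,\qquad\int_t^{t+1}\big(\|w\|_V^2+\|w_t\|_{V^*}^2+\delta\|\rho_t\|^2\big)\le C. \tag{5}$$

*Proof.* Write (3) as
$$\rho(t)=e^{-tB/\delta}\rho_0+\int_0^{t/\delta}e^{-sB}g(t-\delta s)\,ds,\qquad g=\rho-f'(\rho)+\mu+\gamma. \tag{6}$$
By Lemma 5 and the first smoothing estimate, the right side is a contraction on a ball about $\rho_0$ in $C([0,T];X)$ for small $T$. Linear theory gives the stated regularity. The solution continues while $w$ is bounded in $H$ and $\rho$ stays in a compact subset of $\mathcal O$. It therefore suffices to prove (5).

*Step 1.* Since $\mu\ge0$ and $f'(0+)=-\infty$, a small constant $r_*>0$ is a subsolution of (3), and $\rho\ge r_*$. Taking $v=w$ in (2) gives
$$\tfrac d{dt}\|w\|^2=-\|\nabla\mu\|^2. \tag{7}$$
So $\mu$ is bounded in $L^q(\Omega\times(t,t+1))$ with $q=10/3$.

*Step 2.* The function $\beta(r)=f'(r)+Kr$ is nondecreasing. Let $\Psi$ be the primitive of $|\beta|^{q-2}\beta$ that vanishes at a zero of $\beta$. Then $0\le\Psi\le1+|\beta|^q$. Test (3) with $\Psi'(\rho)$ and put $Z=\delta\int\Psi(\rho)$. This gives
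$$Z'+\tfrac14Z+\tfrac14\|\beta(\rho)\|_q^q\le C(1+\|\mu\|_q^q).$$
Thus $Z$ is bounded, and $g$ is bounded in $L^q(\Omega\times(t,t+1))$. By (6), Minkowski's inequality and the last two smoothing estimates, $\|\nabla\rho\|_\infty$ is bounded in $L^{10/3}(t,t+1)$.

*Step 3.* Test (2) with $w^{p-1}$, $p\ge2$, after the usual truncation. For $z=w^{p/2}$ we get
$$\tfrac d{dt}\|z\|^2+\int b^2|\nabla z|^2\le p\int bz|\nabla b||\nabla z|,$$
and hence
$$\tfrac d{dt}\|z\|^2+c\|z\|_V^2\le Cp^2(1+\|\nabla\rho\|_\infty^2)\|z\|^2.$$
The factor in parentheses is bounded in $L^{3/2}(t,t+1)$. Moreover $L^\infty(H)\cap L^2(V)\subset L^{6\kappa}(L^{2\kappa})$ with $\kappa=11/9$. For $t_0\ge2$ put
$$p_j=2\kappa^j,\qquad I_j=(t_0-1-2^{-j},t_0),\qquad Y_j=\|w\|_{L^{3p_j}(I_j;L^{p_j})}.$$
A cutoff in time and Hölder's inequality give $Y_{j+1}\le(C2^jp_j^2)^{1/p_j}Y_j$. Since $Y_0\le C$, we obtain $w\le C$ on $(t_0-1,t_0)$. On $(0,2)$, use no cutoff and replace $Y_j$ by $\max(Y_j,\|w(0)\|_\infty)$.

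*Step 4.* A constant close to $1$ is now a supersolution of (3). Hence $g$ is bounded, and (6) bounds $\rho(t)$ in $H^{15/8}\Subset X$. This gives $\mathcal K$. The integral bounds on $w$ follow from (7) and (2).

Define $\mathcal E_\varepsilon$ by replacing $\sqrt u$ with $\sqrt{u+\varepsilon/2}$ in $\mathcal E$. Taking $v=1/b$ in (2) gives $\langle w_t,1/b\rangle=0$. Therefore
$$\tfrac d{dt}\mathcal E_\varepsilon(w,\rho)=-\delta\|\rho_t\|^2+\gamma\int_\Omega\rho_t. \tag{8}$$
Young's inequality and $\gamma^2\le\delta$ give the remaining bound. ∎

## 3. The frozen problem

We first record some standard facts.

By the maximum principle and elliptic regularity, $\mathrm{Eq}(w)$ is a compact subset of $\mathcal O$ and of $W$.

Suppose $w_k\to w$ in $V^*$ with a uniform $L^\infty$ bound, and $u_k\to u$ in $\mathcal O$. Since $\{v^2:\|v\|_V\le1\}$ is precompact in $L^1$, the quadratic forms of $L_{w_k,u_k}$ converge uniformly on the unit ball of $V$. So $\lambda$ is continuous, and limits of stable equilibria are stable equilibria.

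The eigenvalue $\lambda$ is simple. Its eigenfunction $\phi\in W$, normalized by $\int\phi=1$, is positive on $\bar\Omega$.

Finally, let $P(s,s')$ be the evolution operator of $z_s-\Delta z+cz=0$, where $|c|\le K_1$. For $z\ge0$,
$$e^{-K_1\tau}e^{\tau\Delta}z\le P(s+\tau,s)z\le e^{K_1\tau}e^{\tau\Delta}z.$$
Consequently $P$ preserves strict positivity, and $\|P(s+\tau,s)\|_{H\to L^\infty}\le C\tau^{-3/4}$ for bounded $\tau$. The Neumann heat kernel at time $1$ is bounded above and below, so there is $C_0=C_0(K_1,\Omega)\ge1$ with
$$\max P(s+\tau,s)z\le C_0\min P(s+\tau,s)z\qquad(z\ge0,\ \tau\ge1). \tag{9}$$

**Lemma 7.** Every $u\in\mathrm{St}(w)$ is isolated in $\mathrm{Eq}(w)$. Hence $\mathrm{St}(w)$ is finite and $\mathrm{Eq}(w)\setminus\mathrm{St}(w)$ is compact. Moreover,
$$|\mathcal E(w,u')-\mathcal E(w,u)|=o\big(\|A_w(u')\|_{V^*}\big)\quad\text{as }u'\to u\text{ in }X. \tag{10}$$

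*Proof.* The form of $L_{w,u}$ is nonnegative and can vanish only on $\mathbb R\phi$. It is therefore coercive on functions of mean zero. Consider the analytic map
$$(v,h)\mapsto\Big(A_w(v)-h,\ \int(v-u)\Big)$$
from a neighbourhood of $(u,0)$ in $W\times\mathbb R$ to $H\times\mathbb R$. Its derivative at $(u,0)$ is Fredholm of index zero, and is injective by coercivity. The inverse function theorem gives an analytic curve $(u_\sigma,h(\sigma))$ with
$$A_w(u_\sigma)=h(\sigma),\qquad\int(u_\sigma-u)=\sigma.$$
All equilibria near $u$ lie on this curve.

If $u$ is not isolated, then $h\equiv0$. So $\partial_\sigma u_\sigma$ lies in $\ker L_{w,u_\sigma}$ and has integral one. It equals $\phi$ at $\sigma=0$, hence is positive for small $\sigma$. Thus $\lambda(w,u_\sigma)=0$, and these $u_\sigma$ are again stable and non-isolated. It follows that $\int u$ has no maximum on the compact set of non-isolated stable equilibria. That set is therefore empty.

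For (10), put $\sigma=\int(u'-u)$, $v=u'-u_\sigma$ and $N=\|A_w(u')\|_{V^*}$. Since $\int v=0$,
$$c\|v\|_V^2\le\langle A_w(u')-A_w(u_\sigma),v\rangle=\langle A_w(u'),v\rangle.$$
Hence $\|v\|_V\le CN$, $|h(\sigma)|\le CN$, and $|\mathcal E(w,u')-\mathcal E(w,u_\sigma)|\le CN^2$. By analyticity $|h|$ is monotone on each side of $0$, near $0$. Therefore
$$|\mathcal E(w,u_\sigma)-\mathcal E(w,u)|=\Big|\int_0^\sigma h\Big|\le C|\sigma|N.\qquad∎$$

Along an orbit, $\frac d{ds}\mathcal E(w,U)=-\|U_s\|^2$. So its limit points as $s\to\pm\infty$ are equilibria.

**Lemma 8.** Let $U$ be a nonconstant orbit on $\mathbb R$ with $U(-\infty)=u\in\mathrm{St}(w)$. Then $\lambda(w,u)=0$, $U$ is strictly monotone, and $U(+\infty)\in\mathrm{St}(w)$.

*Proof.* Fix $\tau>0$, and put $z=U(\cdot+\tau)-U$ and $L=L_{w,u}$. Then $z_s+Lz=pz$, where $p$ is bounded and $\|p(s)\|_\infty\to0$ as $s\to-\infty$.

The bounded function $z$ cannot vanish on a half-line $(-\infty,s]$, since then $U\equiv u$. So there are $s_k\to-\infty$ such that $m_k=\|z(s_k)\|_\infty>0$ and $\|z(s)\|_\infty\le2m_k$ for $s\le s_k$.

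As operators on $L^\infty$, the $e^{-RL}$ are uniformly bounded and converge in norm, as $R\to\infty$, to the projection $\Pi$ onto $\ker L$. Duhamel's formula on $[s_k-R,s_k]$ gives
$$\operatorname{dist}_{L^\infty}\big(z(s_k)/m_k,\ker L\big)\le2\|e^{-RL}-\Pi\|+CR\sup_{s\le s_k}\|p(s)\|_\infty.$$
Letting $k\to\infty$ and then $R\to\infty$ shows that this distance tends to zero. Hence $\ker L=\mathbb R\phi$, and $z(s_k)$ has a strict sign for large $k$. By positivity, $z$ has a strict sign on $\mathbb R\times\bar\Omega$. The sign is independent of $\tau$, because $U-u=\sum_{j\ge1}z(\cdot-j\tau)$.

Thus $U$ converges monotonically to an equilibrium $u_+$. Let $\phi_+$ be its principal eigenfunction and $y=|u_+-U|>0$. Then
$$\tfrac d{ds}\int y\phi_+=\big(-\lambda(w,u_+)+o(1)\big)\int y\phi_+.$$
Since $y\to0$, we must have $\lambda(w,u_+)\ge0$. ∎

## 4. The singular limit

In this section $(w_n,\rho_n)$ are solutions from Proposition 6 with $\varepsilon_n,\delta_n\to0$ and $\|\gamma_n\|_\infty^2/\delta_n\to0$. Let $D_n=\delta_n\|\partial_t\rho_n\|^2dt$. By (5), the $w_n$ are uniformly Hölder continuous with values in $V^*$.

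**Lemma 9.** Suppose $w_n(t_n)\to\bar w$ in $V^*$. A subsequence of $U_n(s)=\rho_n(t_n+\delta_ns)$ converges in $C_{\rm loc}([0,\infty);X)$ to an orbit for $\bar w$. The convergence holds on $\mathbb R$ if $t_n/\delta_n\to\infty$. If $D_n([t_n,t_n+\delta_n])\to0$, the limit is a constant equilibrium for $s\ge0$.

*Proof.* The $U_n$ take values in $\mathcal K$, and $\|\partial_sU_n\|^2ds$ is $D_n$ in the new time variable. So Arzelà–Ascoli applies. Since $w_n(t_n+\delta_ns)\to\bar w$ in $V^*$, we can pass to the limit in (3). The last claim follows from lower semicontinuity and forward uniqueness of orbits. ∎

**Lemma 10.** Let $t_n\le t_n'$ and $\sup_{[t_n,t_n']}\|w_n-\bar w\|_{V^*}\to0$. Suppose $\rho_n(t_n)\to u\in\mathrm{St}(\bar w)$ and $\rho_n(t_n')\to u'\ne u$. Then $\lambda(\bar w,u)=0$. If also $u'\in\mathrm{Eq}(\bar w)$, then $u\rightsquigarrow u'$.

*Proof.* Take a closed ball in $X$ about $u$ containing neither $u'$ nor another equilibrium. Let $\tau_n$ be the first time after $t_n$ at which $\rho_n$ reaches its boundary. Lemma 9 at $t_n$ and forward uniqueness give $(\tau_n-t_n)/\delta_n\to\infty$.

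Lemma 9 at $\tau_n$ then gives an orbit $U$ on $\mathbb R$ that stays in the ball for $s\le0$, with $U(0)$ on its boundary. So $U(-\infty)=u$. By Lemma 8, $\lambda(\bar w,u)=0$ and $u\rightsquigarrow u_1:=U(+\infty)$.

If $u'$ is an equilibrium, it is not a value of $U$. Hence $(t_n'-\tau_n)/\delta_n\to\infty$. We can then choose $t_n^1\in[\tau_n,t_n']$ with $\rho_n(t_n^1)\to u_1$, and repeat the argument unless $u_1=u'$. The process stops, because the energy decreases strictly and $\mathrm{St}(\bar w)$ is finite. ∎

Now pass to a subsequence with the following three properties.

1. $w_n\to w$ strongly in $C(V^*)\cap L^2(H)$ and weakly in $L^2(V)\cap H^1(V^*)$, on bounded intervals.
2. $D_n\to D$ vaguely on $[0,\infty)$.
3. The graphs of $\rho_n$ converge in the sense of Kuratowski to a closed set $\Gamma\subset[0,\infty)\times\mathcal K$.

Property 3 means that every point of $\Gamma$ is the limit of a sequence $(t_n,\rho_n(t_n))$, and that all cluster points of such sequences lie in $\Gamma$. Each fibre $\Gamma_t$ is nonempty. Let $J$ be the countable set consisting of $0$ and the atoms of $D$.

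**Lemma 11.** For $t\notin J$ we have $\Gamma_t\subset\mathrm{Eq}(w(t))$, and $\Gamma_t$ is a singleton if it contains an isolated equilibrium. If $\Gamma_t=\{\rho(t)\}$ for a.e. $t<T$, then $(\mu,\rho)=(w/\sqrt\rho,\rho)$ is a weak solution on $[0,T]$, and $(\mu_n,\rho_n)\to(\mu,\rho)$ in $L^2(0,T;H\times V)$.

*Proof.* The inclusion follows from Lemma 9. If $\Gamma_t$ contains distinct points $u,u'$, continuity of the $\rho_n$ forces it to meet every small sphere about $u$. So $u$ is not isolated.

Under the last hypothesis, $\rho_n(t)\to\rho(t)$ in $X$ for a.e. $t$. By dominated convergence, $b_nv\to v/\sqrt\rho$ in $L^2(V)$ for each $v\in L^2(V)$. Also $\mu_n=b_nw_n\to\mu$ strongly in $L^2(H)$ and weakly in $L^2(V)$. So (2) passes to the limit. The second equation in (1) and the bound in $W$ follow from $\rho(t)\in\mathrm{Eq}(w(t))$. ∎

**Proposition 12.** If $\Gamma_t\cap\mathrm{St}(w(t))\ne\emptyset$ for a dense set of times, the limit is a stable solution.

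*Proof.* By compactness the intersection is nonempty for every $t$. By Lemmas 7 and 11, $\Gamma_t=\{\rho(t)\}\subset\mathrm{St}(w(t))$ for $t\notin J$, and the limit is a weak solution. Since $\Gamma$ is closed, $\rho$ is continuous off $J$.

*One-sided limits.* Suppose $u\ne u'$ are cluster points of $\rho(t)$ as $t\notin J$ tends to $t_0$ from one side. Both lie in $\mathrm{St}(w(t_0))$. Choose times $t_k<t_k'$ outside $J$, tending to $t_0$, with $\rho(t_k)\to u$ and $\rho(t_k')\to u'$. Lemma 10, applied to $\rho_{n_k}$ with $n_k$ large enough, gives $u\rightsquigarrow u'$. By symmetry $u'\rightsquigarrow u$, which contradicts the strict decrease of energy.

So one-sided limits exist. Set $\rho(t)=\rho(t+)$ on $J$. This gives (S1). The same use of Lemma 10 across a discontinuity gives (S2). With $t_n=0$, it gives $\rho(0)=\rho_0$ for well-prepared data.

*Energy.* The integral of the last term in (8) over a bounded interval is $O(\|\gamma_n\|_\infty\delta_n^{-1/2})$, which tends to zero. Hence
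$$e(t)=\mathcal E(w_0,\rho_0)-D([0,t])$$
for $t\notin J$, and then for all $t$ by right continuity. This completes (S4).

It remains to show that $D$ is concentrated on $J$. Let $\Lambda=(1+\|w_t\|_{V^*})dt$, fix $t\notin J$, and let $I$ be the interval between $t$ and $t'$. By (1), $\langle w_t,\sqrt\rho\rangle=0$ a.e. Therefore
$$e(t')-e(t)=\big[\mathcal E(w(t),\rho(t'))-\mathcal E(w(t),\rho(t))\big]-2\int_t^{t'}\big\langle w_t(\tau),\sqrt{\rho(t')}-\sqrt{\rho(\tau)}\big\rangle d\tau.$$
As $t'\to t$, the integral is $o(\Lambda(I))$, by continuity of $\rho$ at $t$. So is the bracket, by (10) and the identity
$$A_{w(t)}(\rho(t'))=(w(t')-w(t))\rho(t')^{-1/2}.$$
Thus $D$ has density zero with respect to $\Lambda$ at every point outside $J$. The Besicovitch differentiation theorem gives $D([0,\infty)\setminus J)=0$, which is (S3). ∎

## 5. A small force selects stable equilibria

Assume the hypotheses of Theorem 2. Choose integers $R_n$ with
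$$h_n:=\delta_nR_n\to0,\qquad R_n/|\log\eta_n|\to\infty.$$
Given a sequence of signs and a time $t$, put $t_n=\delta_n\lfloor t/\delta_n\rfloor$ and
$$Q_n(t)=\int_{t_n}^{t_n+h_n}\big(\delta_n\|\partial_t\rho_n\|^2+\|w_n\|_V^2\big).$$
Let $(\tilde w_n,\tilde\rho_n)$ be the solution obtained by reversing only the sign with index $\lfloor t/\delta_n\rfloor$. Let $\tilde Q_n(t)$ be the same integral for that solution.

**Lemma 13.** Fix a sign sequence for each $n$, and let $w,\Gamma$ be subsequential limits as in Section 4. If $Q_n(t)+\tilde Q_n(t)\to0$, then $\Gamma_t\cap\mathrm{St}(w(t))\ne\emptyset$.

*Proof.* Suppose not. We show that the two solutions separate exponentially while remaining close, which is impossible.

By Lemma 7, $\lambda\le-\lambda_*<0$ on the unstable equilibria for $w(t)$. There is $r>0$ with the following property:

> (∗) If $u$ is an unstable equilibrium, no equilibrium $\tilde u$ satisfies $0<|\tilde u-u|\le r$ throughout $\bar\Omega$.

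Indeed, such a difference has one sign. Testing its equation with the principal eigenfunction at $u$ would give $0=\int(\lambda+O(r))|\tilde u-u|\phi<0$.

*Step 1: the feedback through $w$ is negligible.* Use the fast time $s\in[0,R_n]$, corresponding to $t_n+\delta_ns$. Put $z=\pm(\tilde\rho_n-\rho_n)$ and $y=\pm(\tilde w_n-w_n)$, with the sign chosen so that
$$z_s-\Delta z+c_nz=2\eta_n\mathbf 1_{\{s<1\}}+\tilde b_ny,\qquad z(0)=y(0)=0.$$
Here $c_n$ is the difference quotient of $u\mapsto f'(u)-w_n(u+\varepsilon_n/2)^{-1/2}$ between $\rho_n$ and $\tilde\rho_n$. By (5), $|c_n|\le K_1$. Let $P$ be the corresponding evolution operator, and set
$$M(s)=\max\Big(\eta_n,\ \sup_{[0,s]}\|z\|_\infty\Big).$$
Estimate (4), and Duhamel's formula for $e^{-sB}$, give respectively
$$\sup_{[0,s]}\|y\|\le CQ_n(t)^{1/2}\sup_{[0,s]}\|z\|_X,\qquad \sup_{[0,s]}\|z\|_X\le C\Big(M(s)+\sup_{[0,s]}\|y\|\Big).$$
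So $\|y(s)\|\le o(1)M(s)$ as $n\to\infty$, uniformly in $s$.

Fix $\ell\ge1$. For $1\le s\le R_n-\ell$, Duhamel's formula for $P$ first gives $M(s+\ell)\le2e^{K_1\ell}M(s)$ for large $n$, and then
$$\|z(s+\tau)-P(s+\tau,s)z(s)\|_\infty\le o(1)M(s)\qquad(0\le\tau\le\ell). \tag{11}$$
On $[0,1]$ the same formula gives, for large $n$,
$$\min z(1)\ge e^{-K_1}\eta_n,\qquad M(1)\le3e^{K_1}\eta_n. \tag{12}$$

*Step 2: doubling.* Choose $0<\theta<\min(C_0^{-2},e^{-2K_1}/3)$. Then choose $\ell\ge1$ with
$$C_0^{-1}\theta e^{\lambda_*\ell}>2e^{K_1}.$$
Call $s$ *good* if $\min z(s)\ge\theta M(s)$ and $M(s)\le r$. By (12), $s=1$ is good for large $n$.

We claim that, for large $n$, if $s\in[1,R_n-\ell]$ is good, then $s+\ell$ is good and $M(s+\ell)\ge2M(s)$.

Suppose the claim fails at good times $s_n$, along a subsequence. By Lemma 9, after a further extraction the two solutions on $[s_n,s_n+\ell]$ converge to constant equilibria $u,\tilde u$ for $w(t)$. Since $u\in\Gamma_t$, it is unstable. We may assume $M(s_n)\to m\le r$. Then $\theta m\le|\tilde u-u|\le m$. By (∗), $m=0$ and $\tilde u=u$.

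Put $\zeta(\tau)=P(s_n+\tau,s_n)z(s_n)/M(s_n)$, so that $\theta\le\zeta(0)\le1$. These functions are bounded in $L^2(0,\ell;V)$. Also $c_n(s_n+\tau)$ converges in $V^*$ to the potential of $L_{w(t),u}$, uniformly in $\tau$. Testing with the principal eigenfunction $\phi$ gives
$$\int\zeta(\tau)\phi=e^{|\lambda(w(t),u)|\tau}\int\zeta(0)\phi+o(1).$$
By (9) and $\int\phi=1$, it follows that
$$\min\zeta(\ell)\ge C_0^{-1}\theta e^{\lambda_*\ell}-o(1),$$
and, for $1\le\tau\le\ell$,
$$\max\zeta(\tau)\le C_0\int\zeta(\tau)\phi\le C_0^2\min\zeta(\ell)+o(1).$$
For $\tau\le1$ we have $\max\zeta(\tau)\le e^{K_1}<\min\zeta(\ell)$. So (11) yields
$$\frac{\min z(s_n+\ell)}{M(s_n)}=\min\zeta(\ell)+o(1)>2,\qquad\frac{M(s_n+\ell)}{M(s_n)}\le C_0^2\min\zeta(\ell)+o(1).$$
Moreover $M(s_n+\ell)\le2e^{K_1\ell}M(s_n)\to0$. Since $\theta<C_0^{-2}$, the claim holds at $s_n$ after all. This proves it.

Iterating the claim gives $2^{\lfloor(R_n-1)/\ell\rfloor}\eta_n\le r$. This contradicts the choice of $R_n$. ∎

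**Proof of Theorem 2 and of existence in Theorem 1.** By Fubini and (5),
$$\int_0^\infty e^{-t}Q_n(t)\,dt\le Ch_n$$
for every sign sequence. Reversing one sign preserves the law, so $\mathbb E\tilde Q_n(t)=\mathbb EQ_n(t)$. Therefore
$$\mathbb E\int_0^\infty e^{-t}(Q_n+\tilde Q_n)\,dt\le Ch_n\to0.$$

Let $\mathcal B_n$ be any events with probabilities bounded below along a subsequence. Choose in each $\mathcal B_n$ a sign sequence so that the last integral tends to zero. Along a further subsequence, $Q_n(t)+\tilde Q_n(t)\to0$ for a.e. $t$. By Lemma 13, Proposition 12 and Lemma 11, a subsequence of these solutions converges in $L^2_{\rm loc}([0,\infty);H\times V)$ to a stable solution. The limit inherits the pointwise bounds in (5).

Taking for $\mathcal B_n$ the whole probability space proves existence. If Theorem 2 failed, we could take for $\mathcal B_n$ the event that the distance exceeds a fixed positive number, and obtain a contradiction. ∎

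## 6. Convergence to a steady state

We finish the proof of Theorem 1, for the solution just constructed.

We use the Łojasiewicz–Simon inequality in the following form [11]. Let $\mathcal J$ be analytic near a critical point $u\in W$. Suppose its $L^2$-gradient $\mathcal J'$ is analytic from $W$ to $H$, and $\mathcal J''(u):W\to H$ is Fredholm of index zero. Then there is $\alpha\in(1,2]$ such that
$$|\mathcal J(v)-\mathcal J(u)|\le C\|\mathcal J'(v)\|^\alpha$$
for $v$ near $u$ in $W$.

Put $N=\|w\|^2$ and $G=\|\nabla\mu\|$. By (1), $N'=-G^2$ and $\|w_t\|_{V^*}\le CG$. Let $N_\infty=\lim N$ and $Y=N-N_\infty$.

We first show that $w(t)$ converges in $V^*$. This is clear if $N_\infty=0$, or if $Y$ vanishes at a finite time. Otherwise we claim that, for some integer $k$,
$$G\ge Y^{1-1/k}\quad\text{for a.e. }t\ge k. \tag{13}$$

If not, choose $t_k\ge k$ with $G_k<Y_k^{1-1/k}$, where the subscript denotes the value at $t_k$. Then $G_k\to0$. The number $m_k=(N_k/\int\rho_k)^{1/2}$ is a weighted quadratic mean of $\mu_k\ge0$, and is bounded away from zero. Poincaré's inequality gives $\|\mu_k-m_k\|\le CG_k$.

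Along a subsequence, $\mu_k$ converges in $H$ to a constant, and hence $\rho_k\to u$ in $W$. Define
$$\mathcal J(v)=\int\big(\tfrac12|\nabla v|^2+f(v)\big)-2\Big(N_\infty\int v\Big)^{1/2}.$$
Then $\|\mathcal J'(\rho_k)\|\le C(G_k+Y_k)$, so $u$ is a critical point. The Hessian is a compact perturbation of $B$, so the inequality above applies.

The identity
$$2\int\rho_k\mu_k=2\Big(N_k\int\rho_k\Big)^{1/2}-m_k^{-1}\int\rho_k(\mu_k-m_k)^2$$
shows that $\mathcal J(u)=\lim_{t\to\infty}e(t)$ and that $\mathcal J(\rho_k)\ge e(t_k)+cY_k-CG_k^2$. Since $e$ is nonincreasing,
$$cY_k\le CG_k^2+C(G_k+Y_k)^\alpha\le CY_k^{\alpha(1-1/k)}.$$
This is impossible as $Y_k\to0$, and (13) follows.

By (13), $G\le-k(Y^{1/k})'$ for large $t$. So $G$ is integrable, and $w(t)\to w_\infty$ in $V^*$.

The argument for one-sided limits in Proposition 12 now applies with $t_0=\infty$. It gives $\rho(t)\to\rho_\infty\in\mathrm{St}(w_\infty)$ in $X$. Along some sequence of times $G\to0$, and $\mu$ converges in $H$ to a constant $\mu_\infty$. Hence $w_\infty=\sqrt{\rho_\infty}\mu_\infty$ and $\|w_\infty\|^2=N_\infty$. Thus $w(t)\to w_\infty$ strongly in $H$. It follows that $\mu(t)\to\mu_\infty$ in $H$ and, by (1), that $\rho(t)\to\rho_\infty$ in $W$. ∎

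## 7. Proof of Theorem 3

Let $\lambda(\bar w,u)>0$. Suppose $u_i\in\mathrm{Eq}(w_i)$ for $i=1,2$, where the $w_i$ obey a fixed $L^\infty$ bound and
$$\|w_i-\bar w\|_{V^*}+\|u_i-u\|_X\le r.$$
For small $r$ we have $\lambda(w_i,u_i)>0$. Also $u_1-u_2$ solves a uniformly coercive linear equation with right side $(w_1-w_2)u_2^{-1/2}$. Hence
$$\|u_1-u_2\|_W\le C\|w_1-w_2\|. \tag{14}$$
By (4) and Gronwall's lemma, two weak solutions with the same value of $w$ at some time coincide afterwards for as long as both stay in this neighbourhood. We call this *local uniqueness*.

**(a)** Fix a stable solution. By right continuity, $T^*>0$. By (S2) and Lemma 8, no stable solution can jump from a state with $\lambda>0$. So $\rho$ is continuous on $[0,T^*)$, and local uniqueness shows that every stable solution agrees with it there.

Fix $T<T^*$. Take any $r$ small enough to work at all points $(w(t),\rho(t))$ with $t\le T$. Suppose that, along a subsequence, $\|w_n-w\|_{V^*}+\|\rho_n-\rho\|_X$ first reaches $r$ at times $\tau_n\le T$, with $\tau_n\to\tau$.

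Extract limits as in Section 4. For $t<\tau$ outside $J$, the fibre $\Gamma_t$ contains an equilibrium with $\lambda>0$. By Lemma 11 the limit is a weak solution on $[0,\tau]$. By local uniqueness it equals $(w,\rho)$.

Hence $w_n(\tau_n)\to w(\tau)$, and a subsequence of $\rho_n(\tau_n)$ converges to a point at distance $r$ from $\rho(\tau)$. A diagonal argument gives $t_n\le\tau_n$ with $t_n\to\tau$ and $\rho_n(t_n)\to\rho(\tau)$; take $t_n=0$ if $\tau=0$. Lemma 10 now gives $\lambda(w(\tau),\rho(\tau))=0$, a contradiction.

So $(w_n,\rho_n)\to(w,\rho)$ in $C([0,T];V^*\times X)$. The convergence of $\mu_n$ follows from (5).

**(b)** By Lemma 11 it suffices to show that all equilibria are isolated.

If $f''>-\nu_1$, the second eigenvalue of $L_{w,u}$ is positive. Each equilibrium is then nondegenerate or stable, and hence isolated.

If $\Omega=(0,l)$, solve the ODE $A_w(u)=0$ with $u(0)=a$ and $u_x(0)=0$. The value $u_x(l)$ is analytic in $a$. Near a non-isolated equilibrium it therefore vanishes identically. So $u(0)$ has no maximum on the compact set of non-isolated equilibria, and that set is empty.

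**(c)** If $f''>0$, estimate (14) needs no smallness. This gives uniqueness, and convergence of the whole sequence follows from (b). ∎

## 8. Proof of Theorem 4

We use the following minimum principle. If $u\in W$ and $-\Delta u\ge g$ with $g\in C(\bar\Omega)$, then $g\le0$ at some minimum point of $u$. To see this, test with $(\min u+\sigma-u)^+$ for small $\sigma>0$.

*The data.* Moving $r_1$ to the left if necessary, we may assume that $f'(r_1)>0$ and $f''(r_1)>0$. Fix $r_3>r_2$ with $f'>0$ on $[r_3,1)$.

Let $\psi=\chi|x-x_0|^{-1/2}$, where $0\le\chi\in C_c^\infty(\Omega)$ equals $1$ near $x_0\in\Omega$. Near $x_0$ we have $-\Delta\psi=\frac14|x-x_0|^{-5/2}$. So $-\Delta\psi-K\psi$ is bounded below.

For $\bar r\in(r_3,1)$, take a smooth, concave, nondecreasing function $\Theta$ with $\Theta(r)=r$ for $r\le r_3$ and $\Theta(r)=\bar r$ for $r\ge1$. Set
$$\rho_0=\Theta(r_1+a\psi),\qquad\mu_0=-\Delta\rho_0+f'(\rho_0).$$
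These functions are smooth, and constant near $\partial\Omega$. For small $a>0$, independent of $\bar r$, the following hold.

- Where $r_1+a\psi\le r_3$, we have $\mu_0\ge f'(r_1)+a(-\Delta\psi-K\psi)>0$.
- Elsewhere $\psi$ is superharmonic and $f'(\rho_0)>0$, so again $\mu_0>0$.
- We have $f''(\rho_0)\ge-K$ everywhere, and $f''(\rho_0)\ge f''(r_1)/2$ outside a set whose measure tends to zero with $a$. Sobolev's inequality then gives $\lambda(w_0,\rho_0)>0$.

Fix such an $a$. The data are well prepared, and integration by parts gives
$$\mathcal E(w_0,\rho_0)\le\int\big(f(\rho_0)-2\rho_0f'(\rho_0)\big).$$
By semiconvexity, $f(r)-2rf'(r)\le C-(r+r_1)f'(r)$ on $[r_1,1)$. This is bounded above and tends to $-\infty$ as $r\to1$. Since $\rho_0=\bar r$ on a fixed ball, $\mathcal E(w_0,\rho_0)\to-\infty$ as $\bar r\to1$.

*The obstruction.* Consider a global weak solution with $e(t)\le\mathcal E(w_0,\rho_0)$. This covers stable solutions, and also classical solutions, which conserve $e$ by the computation in (8). Then
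$$2\int\mu\ge2\int\rho\mu\ge|\Omega|\inf f-\mathcal E(w_0,\rho_0).$$
Choose $\bar r$ so close to $1$ that this forces the mean $\bar\mu(t)$ to exceed $\sup_{(0,r_3]}f'$.

By (7), there are times $t_k\to\infty$ with $\|\nabla\mu(t_k)\|\to0$. Let $v_k\in W$ have mean zero and solve $-\Delta v_k=\mu(t_k)-\bar\mu(t_k)$. Then $v_k\to0$ uniformly, and
$$-\Delta(\rho(t_k)-v_k)=\bar\mu(t_k)-f'(\rho(t_k)).$$
By the minimum principle, $\rho(t_k)>r_3$ at some minimum point of $\rho(t_k)-v_k$. So for large $k$,
$$\min\rho(t_k)\ge r_3-2\|v_k\|_\infty>r_2.$$

On the other hand, $\min\rho_0=r_1<r_2$. Since $\mu\ge0$, the minimum principle also gives $f'(\min\rho(t))\ge0$ for a.e. $t$. As $f'<0$ near $r_2$, the function $\min\rho(t)$ cannot pass continuously from $r_1$ to a value above $r_2$. Thus no global classical solution exists, and every stable solution jumps. ∎
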